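\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Equidistribution with an error rate]{An elementary proof of
equidistribution with an error rate over a local field of positive
characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

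\subjclass[2020]{Primary 37A17; Secondary 22E40, 60J10.}
\keywords{field of formal series, pointwise equidistribution, Markov chain}

\begin{abstract}
Let $\bK=\F_q(\!(t^{-1})\!)$ and $\bZ=\F_q[t]$. We give a short proof of the
theorem of Kwon and Lim on pointwise equidistribution, with an error rate, of
weighted diagonal trajectories in $SL(d,\bK)/SL(d,\bZ)$. It rests on one
lattice point count and two textbook facts of probability, and it does not use
decay of matrix coefficients.

The proof saves a factor $\log N$ in the error. It also extends their theorem
on unbounded functions of class $C_\alpha$ to every base point.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ and put $\bK=\F_q(\!(t^{-1})\!)$, $\bZ=\F_q[t]$ and
$\cO=\F_q[\![t^{-1}]\!]$. We use the absolute value $|f|=q^{\deg f}$ on $\bK$
and the supremum norm $\|\cdot\|$ on vectors. Let $m,n\ge1$, $d=m+n$,
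$G=SL(d,\bK)$ and $\Gamma=SL(d,\bZ)$. The quotient $X=G/\Gamma$ is the space
of lattices $g\bZ^d$ with $g\in G$, and $\mu$ denotes its $G$-invariant
probability measure. Write $\mathfrak a^+$ for the set of tuples
$\ba=(a_1,\dots,a_d)$ of positive integers with
$a_1+\dots+a_m=a_{m+1}+\dots+a_d$, and set
\begin{gather*}
g_\ba=\diag(t^{a_1},\dots,t^{a_m},t^{-a_{m+1}},\dots,t^{-a_d}),\\
H=\left\{u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\colon
A\in\Mat_{m\times n}(\bK)\right\}.
\end{gather*}

An $H$-orbit in $X$ is a $\mu$-null set, so Birkhoff's theorem says nothing
about the $g_\ba$-trajectories starting on it. Over the real numbers, Shi
\cite{shi} showed that almost all such trajectories equidistribute, and
Kleinbock, Shi and Weiss \cite{ksw} found an error rate. Over $\bK$, Kwon and
Lim \cite[Theorem 1.1]{kl} obtained the error
$O(N^{-1/2}(\log N)^{3/2+\epsilon})$ for test functions in $C_c^\infty(X)$,
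that is, for locally constant functions of compact support. We prove their
theorem in a slightly stronger form. Define the height of $\Lambda\in X$ by
$$\alpha(\Lambda)=\#\{\bv\in\Lambda\colon\|\bv\|<1\}\ge1 .$$

\begin{thm}\label{main}
Let $\ba\in\mathfrak a^+$, $x\in X$ and $\epsilon>0$. Let
$\varphi\in C_c^\infty(X)$ or, more generally, let $\varphi\colon X\to\mathbb R$
be invariant under a compact open subgroup of $G$ and satisfy
$|\varphi|\ll\sqrt\alpha$. Then for Haar-almost every $h\in H$,
$$\frac1N\sum_{j=0}^{N-1}\varphi(g_\ba^jhx)
=\int_X\varphi\,d\mu+o\bigl(N^{-\frac12}(\log N)^{\frac12+\epsilon}\bigr)
\qquad(N\to\infty).$$
\end{thm}

The proof in \cite{kl} follows \cite{km,ksw}. Its inputs are exponential decay
of matrix coefficients \cite{agp}, expressed in Sobolev norms, and the
non-divergence theorem for good functions \cite{gh}, applied through an
expansion lemma in exterior powers. These yield single and then double
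effective equidistribution, and a dyadic argument gives the pointwise bound.

We need neither input, nor double equidistribution, nor the dyadic argument.
Summing over lattice vectors one at a time, we find that $\alpha$ contracts on
average along $g_\ba$-translates of $H$-orbits. For equal weights, the
averaging operator defines a Markov chain on the countable set of orbits of a
congruence subgroup, and the contraction forces this chain to converge
exponentially fast. The same rate for general weights follows by composing
operators. The Birkhoff sum is then a martingale up to two boundary terms.
Besides the finiteness of $\mu$, we quote only the convergence theorem for
countable Markov chains and the strong law for martingales.

Much of this has precedents. Contraction inequalities for heights go back to
Eskin, Margulis and Mozes \cite{emm}. For equal weights, such inequalities were
proved through exterior powers in \cite{kklm} and, over function fields, by
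Bang, Kim and Lim \cite{bkl}. The comparison of heights with lattice point
counts appears in \cite{ksw,kl}, and averages of such counts are estimated
directly in \cite{agt}. Markov chains were applied to quotients of trees by
Kwon \cite{kw} and by Ciobotaru, Finkelshtein and Sert \cite{cfs}, and to
spread out random walks by Prohaska \cite{pr}. Our Proposition~\ref{equal} is
an instance of Harris' theorem \cite{hm,mt}. Splitting off an element of equal
weights is the idea of Kleinbock and Margulis \cite{km}. The martingale is that
of Gordin and Lif\v{s}ic \cite{gl}; see \cite{ce,shi} for other probabilistic
arguments for Birkhoff genericity. What we add is the short proof of
contraction for all weights (Proposition~\ref{count}) and the observation that
it can replace both inputs above.

The method also applies to functions of faster growth. Let $C_\alpha(X)$
consist of the functions $\varphi$ which are continuous at $\mu$-almost every
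point and satisfy $|\varphi|\ll\alpha$. The case $x=\bZ^d$ of the next result
is \cite[Theorem 1.3]{kl}, where it is deduced from a Diophantine counting
formula.

\begin{thm}\label{unbounded}
Let $\ba\in\mathfrak a^+$ and $x\in X$. For Haar-almost every $h\in H$ and all
$\varphi\in C_\alpha(X)$,
$$\lim_{N\to\infty}\frac1N\sum_{j=0}^{N-1}\varphi(g_\ba^jhx)
=\int_X\varphi\,d\mu .$$
\end{thm}

Section~\ref{sec:nondiv} contains the lattice point count, and
Section~\ref{sec:rate} completes the proof of Theorem~\ref{main}.
Section~\ref{sec:unbounded} is a supplement which proves
Theorem~\ref{unbounded}.

\section{Quantitative non-divergence}\label{sec:nondiv}

The group $K=SL(d,\cO)$ preserves the norm, so $\alpha$ is $K$-invariant. We
start from the classical existence of reduced bases (cf.\ \cite{ma}).

\begin{lem}[Reduction]\label{reduction}
Every $\Lambda\in X$ has the form $\kappa\diag(t^{r_1},\dots,t^{r_d})\bZ^d$
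with $\kappa\in K$ and integers $r_i$ of sum zero.
\end{lem}

\begin{proof}
Write $\Lambda=g\bZ^d$, where $g\in G$ has columns $\bv_i$ of norm $q^{r_i}$.
The matrix $\kappa$ with columns $t^{-r_i}\bv_i$ has entries in $\cO$ and
determinant $t^{-\sum r_i}$, so $\sum r_i\ge0$. Choose $g$ with $\sum r_i$
minimal. If the sum is positive, then $\kappa$ is singular modulo $t^{-1}$, and
$\|\sum c_it^{-r_i}\bv_i\|<1$ for some $c_i\in\F_q$, not all zero. Take $j$
with $r_j$ maximal subject to $c_j\neq0$, and scale so that $c_j=1$. Replacing
$\bv_j$ by the shorter vector $\sum c_it^{r_j-r_i}\bv_i$ contradicts
minimality.
\end{proof}

For an integer $r$, let $B_r$ be the additive group
$\{\bv\in\bK^d\colon\|\bv\|<q^r\}$. Given $\Lambda\in X$, put
$L(r)=\#(\Lambda\cap B_r)$, so that $L(0)=\alpha(\Lambda)$. By
Lemma~\ref{reduction},
\begin{equation}\label{product}
L(r)=\prod_{i=1}^d\max(1,q^{r-r_i}),\qquad
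q^{-dr}L(r)=\prod_{i=1}^d\max(1,q^{r_i-r}).
\end{equation}
We draw three consequences. First, $\log L(r)$ is convex in $r$. Second,
$q^{|r_i|}\le\alpha(\Lambda)$ for all $i$, so each set $\{\alpha\le R\}$ is a
finite union of $K$-orbits. Third, for $s\ge0$,
\begin{equation}\label{ends}
\max\bigl(L(-s),\,q^{-ds}L(s)\bigr)\le\max\bigl(1,\,q^{-s}\alpha(\Lambda)\bigr).
\end{equation}
Indeed, compare either product for these two quantities with its value at
$s=0$. No factor has increased, and any factor still exceeding $1$ has been
divided by $q^s$.

\begin{prop}\label{count}
Let $\bb\in\mathfrak a^+$, $s=\min_ib_i$ and $\sigma=b_1+\dots+b_m$. For every
$\Lambda\in X$,
$$\int_{\Mat_{m\times n}(\cO)}\alpha(g_\bb u_A\Lambda)\,dA
\le3\sigma\max\bigl(1,\,q^{-s}\alpha(\Lambda)\bigr),$$
where $dA$ is the Haar probability measure.
\end{prop}

\begin{proof}
Put $M=\max(1,q^{-s}\alpha(\Lambda))$. The integral equals
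$\sum_{\bv\in\Lambda}\pi(\bv)$, where for $\bv=(\bx,\by)\in\bK^m\times\bK^n$ we
denote by $\pi(\bv)$ the probability that
\begin{equation}\label{event}
|(\bx+A\by)_i|<q^{-b_i}\quad(1\le i\le m),\qquad
|y_j|<q^{b_{m+j}}\quad(1\le j\le n).
\end{equation}
The vectors in $B_{-s}$ contribute at most $L(-s)\le M$. Those outside
$B_\sigma$ contribute nothing, since $\|u_A\bv\|=\|\bv\|$. As
$1+s+\sigma\le3\sigma$, it suffices to show that each shell
$B_r\setminus B_{r-1}$ with $-s<r\le\sigma$ contributes at most $M$.

Suppose that $\bv$ lies in this shell and satisfies \eqref{event} for some
$A$. Then $\|\bx+A\by\|<q^{-s}\le q^{r-1}=\|u_A\bv\|$, which forces
$\|\by\|=q^{r-1}$. So $A\mapsto A\by$ is a homomorphism onto the open ball of
radius $q^r$ in $\bK^m$, and $A\by$ is uniformly distributed in that ball.
Comparing volumes, we get
$$\pi(\bv)\le\prod_{i=1}^mq^{-b_i-r}=q^{-\sigma-mr}.$$

If $r\le s$, we bound the contribution of the shell by $q^{-\sigma-mr}L(r)$.
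This expression is log-convex in $r$. At $r=-s$ and at $r=s$ it is at most $M$,
by \eqref{ends} and the inequalities $\sigma\ge ms$, $\sigma\ge ns$. Hence it
is at most $M$ in between.

If $r>s$, the vectors of the shell with $\pi(\bv)>0$ lie in the box given by
$\|\bx\|<q^r$ and $|y_j|<q^{b_{m+j}}$. This box is a union of
$q^{mr+\sigma-ds}$ cosets of $B_s$, each containing at most $L(s)$ points of
$\Lambda$. So the shell contributes at most $q^{-ds}L(s)\le M$.
\end{proof}

From now on fix $l\ge1$, and let
$$U=\{g\in K\colon g\equiv I_d \bmod t^{-l}\},\qquad H_U=H\cap U .$$
Every compact open subgroup of $G$ contains such a $U$. Constants may depend
on $U$, and integrals over $U$ and $H_U$ refer to Haar probability measures.
For $\bb\in\mathfrak a^+$ and a continuous function $f$ on $X$, define
$$P_\bb f(x)=\int_{H_U}f(g_\bb hx)\,dh .$$
The function $P_\bb f$ is continuous and $H_U$-invariant. Since
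$g_\bc h'g_\bb h=g_{\bb+\bc}(g_\bb^{-1}h'g_\bb)h$ and
$g_\bb^{-1}H_Ug_\bb\subset H_U$, we have
\begin{equation}\label{semigroup}
P_\bb P_\bc=P_{\bb+\bc}\qquad(\bb,\bc\in\mathfrak a^+).
\end{equation}
The group $H_U$ has index $q^{lmn}$ in $H\cap K$. Thus Proposition~\ref{count},
applied to $k\bb$, gives
\begin{equation}\label{step}
P_\bb^k\alpha\le ck\,(1+q^{-k}\alpha)\qquad(k\ge1),
\end{equation}
where $c=3q^{lmn}(b_1+\dots+b_m)$.

\begin{cor}\label{drift}
For each $\bb\in\mathfrak a^+$ there are $C>0$ and $0<\theta<1$ such that
$P_\bb^k\alpha\le C(1+\theta^k\alpha)$ for all $k\ge0$.
\end{cor}

\begin{proof}
Choose $k_0\ge1$ with $ck_0q^{-k_0}\le\frac12$. Then
$P_\bb^{k_0}\alpha\le\frac12\alpha+ck_0$, and by induction
$P_\bb^{ik_0}\alpha\le2^{-i}\alpha+2ck_0$. Now apply $P_\bb^r$ with
$0\le r<k_0$, and use $P_\bb^r\alpha\le2ck_0\alpha$.
\end{proof}

\section{Pointwise equidistribution with an error rate}\label{sec:rate}

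We use the following two standard facts.
\begin{enumerate}
\item[(A)] If an irreducible aperiodic Markov chain on a countable set has a
stationary probability vector $\nu$, then its $k$-step transition
probabilities satisfy $\sum_\zeta|Q_k(\xi,\zeta)-\nu(\zeta)|\to0$ for every
state $\xi$. See \cite[Theorem 1.8.3]{no}; for probability vectors, termwise
convergence and $\ell^1$-convergence are equivalent.
\item[(B)] If $D_j$ are martingale differences, $0<w_j\uparrow\infty$,
$1\le p\le2$ and $\sum_jw_j^{-p}\,\E|D_j|^p<\infty$, then
$D_1+\dots+D_N=o(w_N)$ almost surely \cite[Theorem 2.18]{hh}. This section
needs only $p=2$, which is the $L^2$ martingale convergence theorem followed by
Kronecker's lemma.
\end{enumerate}

The $U$-orbits partition $X$ into countably many compact open sets. We identify
$U$-invariant functions on $X$ with functions on $U\backslash X$. Let
$\be=(n,\dots,n,m,\dots,m)\in\mathfrak a^+$ be the vector of equal weights.

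\begin{lem}\label{chain}
The operator $P_\be$ preserves $U$-invariance. The Markov chain which it
defines on $U\backslash X$ is irreducible and aperiodic, and
$\zeta\mapsto\mu(\zeta)$ is a stationary probability vector.
\end{lem}

\begin{proof}
By block elimination, any $u\in U$ factors as $u=u^-h'$, with $h'\in H_U$ and
with $u^-\in U$ block lower triangular. Conjugation by $g_\be^k$, $k\ge1$, fixes
the diagonal blocks of $u^-$ and multiplies its lower left block by $t^{-kd}$.
So $g_\be^ku^-g_\be^{-k}\in U$, and for $U$-invariant $f$ we get
$f(g_\be^kuhx)=f(g_\be^kh'hx)$. Integrating over $h\in H_U$ and then over
$u\in U$ gives
\begin{equation}\label{thick}
P_\be^kf(x)=\int_Uf(g_\be^kux)\,du .
\end{equation}
The right side is $U$-invariant in $x$. Stationarity follows from the
$G$-invariance of $\mu$.

It remains to show that the $k$-step chain is irreducible for every $k\ge1$,
as this also excludes a period greater than $1$. We use a form of Mautner's
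argument. Take a nonempty set of states which the $k$-step chain cannot leave,
and let $S\subset X$ be its union. By \eqref{thick}, this chain moves from $Ux$
to $Ug_\be^kx$ with positive probability, so $g_\be^kS\subset S$. Since $S$ is
open and closed and $\mu$ is finite, $S\setminus g_\be^kS$ is an open null set,
hence empty. The stabilizer of $S$ in $G$ therefore contains $U$ and $g_\be^k$.
Conjugating $U$ by powers of $g_\be^k$, we see that it contains $H$ and the
transpose of $H$. These two groups and their commutators contain all
elementary matrices, so they generate $G$. Thus $S=X$.
\end{proof}

Let $Q_k$ denote the $k$-step transition probabilities of this chain. By (A),
Fatou's lemma and Corollary~\ref{drift}, for any $x\in X$ we have
$$\int_X\alpha\,d\mu\le\liminf_{k\to\infty}P_\be^k\alpha(x)<\infty .$$
For a continuous function $f$, put $\|f\|_*=\sup_X|f|/\sqrt\alpha$. The
Cauchy--Schwarz inequality and Corollary~\ref{drift} give
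\begin{equation}\label{bounded}
|P_\bb^kf|^2\le\|f\|_*^2\,P_\bb^k\alpha,\qquad\text{and so}\qquad
\sup_{k\ge0}\|P_\bb^kf\|_*\ll_\bb\|f\|_* .
\end{equation}
Let $\mathcal B$ be the space of $U$-invariant functions $f$ with
$\|f\|_*<\infty$ and $\int_Xf\,d\mu=0$. It is preserved by $P_\be$.

\begin{prop}[Equal weights]\label{equal}
There is $k\ge1$ such that $\|P_\be^kf\|_*\le\frac12\|f\|_*$ for all
$f\in\mathcal B$.
\end{prop}

\begin{proof}
Let $\|f\|_*=1$, and take $C,\theta$ from Corollary~\ref{drift} with
$\bb=\be$. If $C\theta^k\le\frac18$, then at each state $\xi$ with
$\alpha(\xi)\ge8C$ we have
$$|P_\be^kf(\xi)|^2\le C+C\theta^k\alpha(\xi)\le\tfrac14\alpha(\xi).$$
Only finitely many states $\xi$ remain. As $f$ has mean zero,
$P_\be^kf(\xi)=\sum_\zeta(Q_k(\xi,\zeta)-\mu(\zeta))f(\zeta)$, and the
Cauchy--Schwarz inequality gives
$$|P_\be^kf(\xi)|^2\le
\Bigl(\sum_\zeta|Q_k(\xi,\zeta)-\mu(\zeta)|\Bigr)
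\Bigl(P_\be^k\alpha(\xi)+\int_X\alpha\,d\mu\Bigr).$$
Neither factor depends on $f$. The first tends to zero by (A), and the second
is bounded in $k$. So for large $k$ the product is at most
$\frac14\le\frac14\alpha(\xi)$ at all the remaining states.
\end{proof}

Now fix an arbitrary $\ba\in\mathfrak a^+$. The operator $P_\ba$ need not
preserve $U$-invariance, but \eqref{bounded} does not require it.

\begin{cor}[Effective equidistribution]\label{effective}
There is $\delta>0$ such that
$\|P_\ba^j\varphi\|_*\ll e^{-\delta j}\|\varphi\|_*$ for all
$\varphi\in\mathcal B$ and $j\ge0$.
\end{cor}

\begin{proof}
With $k$ as in Proposition~\ref{equal}, the vector $\bb=kd\,\ba-k\be$ lies in
$\mathfrak a^+$. Write $j=ikd+r$ with $0\le r<kd$. By \eqref{semigroup} and
\eqref{bounded},
\[
\|P_\ba^j\varphi\|_*=\|P_\ba^rP_\bb^iP_\be^{ik}\varphi\|_*
\ll\|P_\be^{ik}\varphi\|_*\le2^{-i}\|\varphi\|_* .\qedhere
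\]
\end{proof}

Unlike the exponent obtained from matrix coefficients in \cite{kl}, our
$\delta$ may depend on $U$. Its value plays no role below.

Fix $x\in X$, and regard $x_j=g_\ba^jhx$ as a random point, with $h$ uniformly
distributed in $H_U$.

\begin{lem}\label{martingale}
Let $\psi$ be a continuous $H_U$-invariant function on $X$. Then the variables
$D_j=\psi(x_j)-P_\ba\psi(x_{j-1})$, $j\ge1$, are martingale differences. They
satisfy $\E|D_j|^p\le2^p\,\E|\psi(x_j)|^p$ for $p\ge1$, and
\begin{equation}\label{telescope}
\sum_{j=0}^{N-1}(\psi-P_\ba\psi)(x_j)=\psi(x_0)-\psi(x_N)+\sum_{j=1}^ND_j .
\end{equation}
\end{lem}

\begin{proof}
The groups $g_\ba^{-j}H_Ug_\ba^j$ decrease with $j$, so their cosets in $H_U$
generate increasing finite $\sigma$-algebras $\mathcal F_j$. Multiplying $h$
by $g_\ba^{-j}h'g_\ba^j$, with $h'\in H_U$, changes $x_j$ into $h'x_j$ and
$x_{j+1}$ into $g_\ba h'x_j$. Hence $\psi(x_j)$ is $\mathcal F_j$-measurable,
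and averaging over $h'$ gives
$\E[\psi(x_{j+1})\mid\mathcal F_j]=P_\ba\psi(x_j)$. This proves the first two
assertions. The identity \eqref{telescope} follows from the definition of
$D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $U$ so that $\varphi$ is $U$-invariant. After subtracting a constant,
we have $\varphi\in\mathcal B$. Since $H$ is a countable union of cosets
$H_Uh_0$, and $x$ may be replaced by $h_0x$, it suffices to consider
$h\in H_U$.

By Corollary~\ref{effective}, the series $\psi=\sum_{j\ge0}P_\ba^j\varphi$
converges in the norm $\|\cdot\|_*$, hence locally uniformly. So $\psi$ is
continuous and $H_U$-invariant, $\psi^2\ll\alpha$, and
$\psi-P_\ba\psi=\varphi$. By Corollary~\ref{drift},
$$\E\,\psi(x_j)^2\ll P_\ba^j\alpha(x)\ll\alpha(x)$$
uniformly in $j$. Put $w_j=j^{1/2}(\log(j+1))^{1/2+\epsilon}$ for $j\ge1$.
Then $\sum w_j^{-2}<\infty$, and therefore
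$$\E\sum_{j\ge1}w_j^{-2}\psi(x_j)^2<\infty,\qquad
\sum_{j\ge1}w_j^{-2}\,\E D_j^2<\infty .$$
Almost surely, the first bound gives $\psi(x_N)=o(w_N)$, and the second gives
$\sum_{j\le N}D_j=o(w_N)$ by (B). Now \eqref{telescope} shows that
$\sum_{j=0}^{N-1}\varphi(x_j)=o(w_N)$, as required.
\end{proof}

\section{Equidistribution with respect to
\texorpdfstring{$C_\alpha(X)$}{C alpha(X)}}\label{sec:unbounded}

In \cite{kl} the height of $\Lambda$ is the largest reciprocal of the covolume
$\|\bv_1\wedge\dots\wedge\bv_r\|$ of a submodule with basis
$\bv_1,\dots,\bv_r$. By Lemma~\ref{reduction}, this is the maximum of
$\prod_{i\in I}q^{-r_i}$ over $I\subset\{1,\dots,d\}$, which equals
$\alpha(\Lambda)$ by \eqref{product}. So our class $C_\alpha(X)$ agrees with
theirs. We keep the notation $x_j$ of the previous section, with $l=1$, say.

\begin{lem}\label{moment}
There is $p>1$ such that, almost surely,
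$\sup_N\frac1N\sum_{j=0}^{N-1}\alpha(x_j)^p<\infty$.
\end{lem}

\begin{proof}
Let $\sigma=a_1+\dots+a_m$. The box $g_\ba^{-k}B_0$ is covered by $q^{k\sigma}$
cosets of $B_0$, so $\alpha(g_\ba^kh\Lambda)\le q^{k\sigma}\alpha(\Lambda)$ for
$h\in H_U$. Combining this with \eqref{step}, for each $0<\eta<1/\sigma$ we
find $k$ and $C$ such that
\begin{equation}\label{higher}
P_\ba^k\alpha^{1+\eta}
\le ck\,q^{k\sigma\eta}\bigl(\alpha^\eta+q^{-k}\alpha^{1+\eta}\bigr)
\le\tfrac12\alpha^{1+\eta}+C .
\end{equation}
Iteration gives $\sup_j\E\,\alpha(x_j)^{1+\eta}<\infty$ for every such $\eta$.

Choose $p>1$ with $p^2<1+1/\sigma$, take $k,C$ from \eqref{higher} with
$\eta=p-1$, and put $\psi=\sum_{i=0}^{k-1}P_\ba^i\alpha^p$. Then
$0\le\psi\ll\alpha^p$, so $\E\,\psi(x_j)^p$ is bounded. Moreover,
$$\psi-P_\ba\psi=\alpha^p-P_\ba^k\alpha^p\ge\tfrac12\alpha^p-C .$$
By Lemma~\ref{martingale} and (B) with $w_j=j$, almost surely
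\[
\sum_{j=0}^{N-1}\bigl(\tfrac12\alpha(x_j)^p-C\bigr)
\le\psi(x_0)+\sum_{j=1}^ND_j=o(N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unbounded}]
Again it suffices to consider $h\in H_U$. The space $X$ has countably many
compact open subsets. Applying Theorem~\ref{main} to their characteristic
functions, we see that almost surely the measures
$\frac1N\sum_{j<N}\delta_{x_j}$ converge weakly to $\mu$. Fix $h$ for which this
and the conclusion of Lemma~\ref{moment} hold.

For $\varphi\in C_\alpha(X)$ and $R>0$, the truncation
$\varphi_R=\max(-R,\min(\varphi,R))$ is bounded and $\mu$-almost everywhere
continuous. So its Birkhoff averages tend to $\int\varphi_R\,d\mu$. Since
$|\varphi-\varphi_R|\le R^{1-p}|\varphi|^p\ll R^{1-p}\alpha^p$, they differ from
the averages of $\varphi$ by $O(R^{1-p})$, uniformly in $N$. Finally,
$\int\varphi_R\,d\mu\to\int\varphi\,d\mu$ as $R\to\infty$, because $\alpha$ is
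integrable.
\end{proof}

\end{document}
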